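\documentclass[english]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Sq}{{\mathfrak S}_q}
\newcommand{\DA}{{\rm DA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Random walks of finite entropy on the discrete affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}
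\maketitle

\begin{abstract}
We show that the Poisson boundary of a random walk of finite entropy on the discrete affine group of a regular tree is the space of limit portraits, whenever the portraits stabilize. This covers all non-degenerate measures with finite first moment, and extends a theorem of Brieussel, Tanaka and Zheng on finitely supported measures. Two examples with finite moments of all orders less than one show that neither finite entropy nor stabilization can be dropped.
\end{abstract}

\section{Introduction}

Let $\T$ be the $(q+1)$-regular tree, $q\ge2$, with a distinguished end $\omega$. An automorphism fixing $\omega$ is encoded by an integer, which measures its vertical displacement, and by its \emph{portrait}, a function $\T\to\Sq$ recording how it permutes the children of each vertex. The automorphisms with finitely supported portrait form the \emph{discrete affine group} $\DA(\T)$ of Brieussel, Tanaka and Zheng \cite{BTZ}. This finitely generated amenable group is dense in the affine group of the tree, whose random walks were studied by Cartwright, Kaimanovich and Woess \cite{CKW}.

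The main theorem of \cite{BTZ} concerns a step distribution $\mu$ which is finitely supported and \emph{non-degenerate}, meaning that its support generates the group as a semigroup. The portraits of the random walk $w_n$ then \emph{stabilize}: almost surely, their value at each vertex is eventually constant. The theorem says that the limit portrait realizes the Poisson boundary. A remark in \cite[Section 4.3]{BTZ} sketches an extension to measures with finite first moment and non-zero vertical drift. We know of no further extension, and in particular of none to symmetric measures of infinite support.

More is known for lamplighter groups, on which this description is modelled. The conjecture of Kaimanovich and Vershik \cite{KV}, that the limit configuration of the lamps gives the Poisson boundary, was proved under moment conditions by Erschler \cite{Ers} for the base $\Z^d$ with $d\ge5$, and by Lyons and Peres \cite{LP} for $d\ge3$. Frisch and Silva \cite{FS} then treated all wreath products, assuming only finite entropy and stabilization. In their theorem the boundary consists of the limit configuration together with the Poisson boundary of the base group. For related results, see \cite{Sil} on lampshuffler groups with a first moment, and \cite{CFFT} on hyperbolic groups without moments.

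These results do not apply to $\DA(\T)$. The vertices modified by a step of the walk are determined by the current portrait, so the role of the base group is played by $\DA(\T)$ itself. We prove that the description nevertheless holds in the same generality.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure of finite entropy on $\DA(\T)$ for which the portraits stabilize. Then the space $\Pc$ of functions from $\T$ to $\Sq$, equipped with the law of the limit portrait, is the Poisson boundary of $(\DA(\T),\mu)$.

The hypotheses hold for every non-degenerate measure with finite first moment.
\end{theorem}

The first assertion does not require non-degeneracy, so it applies to every subgroup of $\DA(\T)$. In fact we determine exactly when the Poisson boundary of a measure of finite entropy can be realized on $\Pc$, with its natural action (\ref{action}).

\begin{theorem}\label{iff}
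Let $\mu$ be a probability measure of finite entropy on $\DA(\T)$. Every $\mu$-boundary carried by $\Pc$ is the Poisson boundary. There is such a $\mu$-boundary if and only if $w_n\cdot\eta$ converges almost surely for some $\eta\in\Pc$.
\end{theorem}

Neither hypothesis of Theorem \ref{main} can be removed, and the first moment cannot be replaced by moments of lower order.

\begin{theorem}\label{sharp}
There are non-degenerate probability measures $\mu_1$ and $\mu_2$ on $\DA(\T)$, with finite moments of every order $p<1$, such that:
\begin{enumerate}[(1)]
\item $\mu_1$ has finite entropy, but $\Pc$ carries no $\mu_1$-boundary;
\item for $\mu_2$ the portraits stabilize, but their limit does not realize the Poisson boundary.
\end{enumerate}
\end{theorem}

The first example adapts one of Kaimanovich for lamplighter groups \cite{Kai83}. Without the moment bound, the existence of $\mu_2$ also follows from a general theorem of Chawla and Frisch on randomized stopping times \cite{CF}. Our construction is explicit and does not use their theorem.

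To prove Theorem \ref{iff}, we reconstruct $w_n$ from the limit portrait and from side information of small entropy. As in \cite{FS} and \cite{CFFT}, this information includes a coarse record of a projection of the walk to $\Z$, and its rare large steps. The difficulty is that knowing a large step does not tell us where it acts, since this depends on the small steps before it. Two results resolve the difficulty. First, the inverted orbit converges to an end with no moment assumption (Proposition \ref{ends}). This allows us to reconstruct the walk from ancestors to descendants, except possibly in one subtree for each long block of time. Second, the portrait in that subtree has sublinear entropy given the rest of the portrait (Proposition \ref{subtree}).

Section \ref{group} recalls the group and fixes notation. Section \ref{orbit} studies the inverted orbit and contains the two results just mentioned. Theorems \ref{main} and \ref{iff} are proved in Section \ref{PB}, and Theorem \ref{sharp} in Section \ref{examples}.

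\section{The discrete affine group}\label{group}

\subsection{Generalities}
We keep the conventions of \cite{BTZ}. Each vertex $v$ has a parent, its neighbour in the direction of $\omega$, and $q$ children $v0,\dots,v(q-1)$. Fix a vertex $o$ and write $\omega(j)$ for its $j$-th ancestor. The labels are chosen so that $\omega(j+1)0=\omega(j)$. The Busemann function $\beta$ vanishes at $o$ and increases by one from parent to child.

Let $\T_v$ consist of $v$ and its descendants, and let $\partial\T_v$ be its set of ends. We use the word \emph{subtree} only for these sets. Two subtrees are nested or disjoint, and in the second case their roots are called \emph{incomparable}. A sequence of vertices converges to $\omega$ when it visits each subtree finitely often. A vertex of a set is \emph{initial} if none of its proper ancestors lies in the set.

Automorphisms act on the right. If $g$ fixes $\omega$, then $\Phi(g)=\beta(v.g)-\beta(v)$ does not depend on $v$, and $\Phi$ is a homomorphism to $\Z$. The portrait $v\mapsto g[v]\in\Sq$ is defined by $(vt).g=(v.g)(t.g[v])$. It satisfies
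\begin{equation}\label{product}
gh[v]=g[v]\,h[v.g].
\end{equation}
Put $\supp g=\{v: g[v]\ne e\}$. The group $\Gamma=\DA(\T)$ consists of those $g$ for which this set is finite. It acts continuously, on the left, on the compact space $\Pc=\prod_\T\Sq$ by
\begin{equation}\label{action}
(g\cdot\eta)[v]=g[v]\,\eta[v.g].
\end{equation}
The portrait of $g$ is the image under $g$ of the constant configuration $e$.

The shift $\alpha$ has trivial portrait and $\Phi(\alpha)=1$. The element $\delta_v^\sigma\in\ker\Phi$ has portrait $\sigma$ at $v$ and $e$ elsewhere. The set $S_0=\{\alpha^{\pm1}\}\cup\{\delta_o^\sigma:\sigma\in\Sq\}$ generates $\Gamma$, and moments refer to the associated word length $|g|$. By (\ref{product}) we have $|\supp g|\le|g|$. In the other direction, $|g|$ is at most a constant times the size of the convex hull of $\supp g\cup\{o,o.g^{-1}\}$, see \cite[Section 3.2]{BTZ}.

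\subsection{Comparison of portraits}
For a vertex $u$, let $K_u$ be the subgroup of all $g\in\Gamma$ with $\Phi(g)=0$ and $\supp g\subset\T_u$.

\begin{fact}\label{basic}
Let $g,h\in\Gamma$.
\begin{enumerate}[(1)]
\item If $\Phi(g)=\Phi(h)$ and the portraits of $g$ and $h$ agree at all proper ancestors of $v$, then $v.g=v.h$.
\item We have $g^{-1}K_ug=K_{u.g}$. Moreover $K_ug=K_uh$ if and only if $\Phi(g)=\Phi(h)$ and the two portraits agree outside $\T_u$.
\end{enumerate}
\end{fact}

For (1), note that $g$ and $h$ both act as $\alpha^{\Phi(g)}$ on the remote ancestors of $v$, and pass from parent to child. Part (2) follows from (1) and (\ref{product}), since the ancestors of a vertex outside $\T_u$ also lie outside $\T_u$.

\section{The inverted orbit of a random walk}\label{orbit}

Let $\mu$ be any probability measure on $\Gamma$, and let $(x_k)_{k\in\Z}$ be independent steps of law $\mu$. Define $w_0=e$ and $w_k=w_{k-1}x_k$ for $k\in\Z$, and let $\Fc_n=\sigma(x_1,\dots,x_n)$. Then $(w_n)_{n\ge0}$ is the $\mu$-random walk, and $(w_{-n})_{n\ge0}$ is the random walk of the reflected measure $\check\mu(g)=\mu(g^{-1})$. The elements $w_{-n}$ and $w_n^{-1}$ have the same law.

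The \emph{inverted orbit} is the sequence $o_n=o.w_n^{-1}$. Shifting the steps by $k$ replaces $w_n$ by $w_k^{-1}w_{k+n}$ and $o_n$ by $o_{k+n}.w_k$.

\subsection{Transience and stabilization}
For each vertex $v$, the sequence $(v.w_n)_{n\ge0}$ is a Markov chain. Put $G(v)=\sum_{n\ge0}\Pr(v.w_n=v)$, a quantity which is the same for $\mu$ and $\check\mu$. The strong Markov property for the two walks gives
\begin{equation}\label{green}
\sum_{n\ge0}\Pr(v.w_n=u)=\sum_{n\ge0}\Pr(u.w_{-n}=v)\le\min\{G(u),G(v)\}.
\end{equation}
We call $\mu$ \emph{transient} if $G(v)<\infty$ for all $v$. In that case, by (\ref{green}), every sequence $(y.w_n^{-1})_{n\ge0}$ almost surely visits each vertex finitely often. We call $\mu$ \emph{axial} if its support fixes an end other than $\omega$. Both properties pass to $\check\mu$.

\begin{lemma}\label{transient}
A non-degenerate measure is transient and not axial.
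\end{lemma}

\begin{proof}
The group $\Gamma$ fixes no end except $\omega$ and is transitive on $\T$. So $\mu$ is not axial, and the chain $(o.w_n)$ is irreducible. The counting measure is invariant for this chain. If the chain were recurrent, Doeblin's ratio limit theorem \cite[Section I.9]{Chung} would give
\[
\sum_{n\le N}\Pr(o.w_n=u)\sim\sum_{n\le N}\Pr(o.w_n=o)\qquad(N\to\infty)
\]
for every $u$. But $o.w_n$ is a child of $o$ exactly when $\omega(1).w_n=o$. Hence
\[
\sum_{t=0}^{q-1}\sum_{n\le N}\Pr(o.w_n=ot)=\sum_{n\le N}\Pr(\omega(1).w_n=o)\le\sum_{n\le N}\Pr(o.w_n=o),
\]
which contradicts $q\ge2$.
\end{proof}

The next argument is standard for wreath products, see \cite[Lemma 1.1]{Ers}.

\begin{lemma}\label{stab}
If $\mu$ is transient and $\E|\supp x_1|<\infty$, then the portraits stabilize.
\end{lemma}

\begin{proof}
By (\ref{product}), we have $w_{n+1}[v]\ne w_n[v]$ only when $v.w_n\in\supp x_{n+1}$. By (\ref{green}), the expected number of such $n\ge0$ is
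\[
\sum_{u}\Pr(u\in\supp x_1)\sum_{n\ge0}\Pr(v.w_n=u)\le G(v)\,\E|\supp x_1|<\infty.\qedhere
\]
\end{proof}

Conversely, stabilization forces transience except in a trivial case.

\begin{lemma}\label{recurrent}
Suppose that $\mu$ is not transient and that $w_n\cdot\eta$ converges almost surely for some $\eta\in\Pc$. Then $\Phi$ is injective on the group generated by $\supp\mu$.
\end{lemma}

\begin{proof}
Some vertex $v_0$ is almost surely fixed by infinitely many $w_n$. At these times the walk induces a random walk on the finite group of permutations of each sphere around $v_0$. Hence every vertex is almost surely fixed by infinitely many $w_n$.

Let $\Sigma$ be the semigroup generated by $\supp\mu$. Suppose that $g\in\Sigma$ satisfies $\Phi(g)=0$ and $g\ne e$, and let $v$ be initial in $\supp g$. Then $v.g=v$ and $g[v]\ne e$. Choose $l$ with $\mu^{*l}(g)>0$. Almost surely there are infinitely many $n$ with $v.w_n=v$ and $w_{n+l}=w_ng$. For these $n$ we have $(w_{n+l}\cdot\eta)[v]\ne(w_n\cdot\eta)[v]$, a contradiction. Thus $\Sigma\cap\ker\Phi=\{e\}$.

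Finally, for each $g\in\Sigma$, recurrence provides $h\in\Sigma$ such that $gh$ fixes $v_0$. Then $gh=e$, so $\Sigma$ is a group.
\end{proof}

\subsection{Convergence to an end}
Under moment conditions, convergence of the inverted orbit is proved in \cite[Theorem 2]{CKW}. We replace these conditions by a count of branching vertices, in the spirit of Burton and Keane \cite{BK}.

\begin{proposition}\label{ends}
Let $\mu$ be transient and not axial. Then either $o_n\to\omega$ almost surely, or $o_n$ converges almost surely to a random end $\xi\ne\omega$ whose law is not a point mass.
\end{proposition}

\begin{proof}
Let $V$ be the random set of vertices $v$ such that $(o_n)_{n\ge0}$ visits $\T_v$ infinitely often. Call a vertex a \emph{fork} if two of its children lie in $V$. We first show that almost surely there is no fork.

Fix a vertex $y$ and put $y_k=y.w_k^{-1}$. Let $B_k$ be the event that $y_k$ is a fork and that $y_l\ne y_k$ for all $l>k$. Fix integers $L,N\ge1$. Let $B_k^N\subset B_k$ be the event that, in addition, $y_k$ has two children whose subtrees each contain $o_l$ for at least $L$ indices $l\in[k,k+N]$. The probabilities of these events do not depend on $k$, and $B_0^N$ increases to $B_0$ as $N\to\infty$.

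Call a vertex \emph{heavy} if its subtree contains $o_l$ for at least $L$ indices $l\in[0,n+N)$. The heavy vertices with no heavy child have disjoint subtrees, so there are at most $(n+N)/L$ of them. Hence at most $(n+N)/L$ vertices have two heavy children. The vertices $y_k$ with $0\le k<n$ for which $B_k^N$ occurs are distinct, and each has two heavy children. Therefore
\[
n\,\Pr(B_0^N)\le(n+N)/L.
\]
Letting $n$, then $N$, then $L$ tend to infinity gives $\Pr(B_0)=0$. If $y$ is a fork, then $B_k$ occurs for the last $k$ such that $y_k=y$, which exists by transience. So $y$ is almost surely not a fork.

The event $\{V=\emptyset\}$ is invariant under the shift of the steps, so its probability is $0$ or $1$. If it is $1$, then $o_n\to\omega$. Suppose that it is $0$. The set $V$ is closed under taking ancestors, and each of its vertices has a child in $V$ by transience. As there is no fork, $V$ is a line from $\omega$ to some end $\xi\ne\omega$. If the law of $\xi$ were a point mass, that end would be fixed by $\supp\mu$, which is excluded.

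Put $\lambda(v)=\Pr(v\in V)$. Since $\xi$ is not constant, there are incomparable vertices $z,z'$ with $c=\min\{\lambda(z),\lambda(z')\}>0$. If $z\notin\T_u$, then $u$ is incomparable with $z$ or with $z'$, so $\lambda(u)\le1-c$. On the other hand, on the event $\{v\in V\}$, martingale convergence gives
\[
\lambda(v.w_n)=\Pr(v\in V\mid\Fc_n)\longrightarrow1.
\]
Thus, for every $v\in V$ and all large $n$, we have $z\in\T_{v.w_n}$, that is, $z.w_n^{-1}\in\T_v$. So $z.w_n^{-1}\to\xi$. The vertex $o_n$ stays at a constant distance from $z.w_n^{-1}$ and has the same limit.
\end{proof}

\subsection{The entropy carried by a subtree}
We write $H$ for Shannon entropy, with natural logarithms. By Fact \ref{basic}, $H(w_n\mid K_uw_n)$ is the entropy of the portrait of $w_n$ in $\T_u$, given $\Phi(w_n)$ and the rest of the portrait.

\begin{proposition}\label{subtree}
Assume that $H(\mu)<\infty$ and that $o_{-n}$ converges almost surely to a random end $\xi\ne\omega$. If $\Pr(\xi\in\partial\T_u)<1$, then
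\[
\frac1nH(w_n\mid K_uw_n)\longrightarrow0.
\]
The same holds with $o_n$ in place of $o_{-n}$ and $w_nK_u$ in place of $K_uw_n$.
\end{proposition}

\begin{proof}
The second assertion is the first one for $\check\mu$. To prove the first, we find many disjoint subtrees, each of which carries at least as much entropy as $\T_u$.

For any vertex $z$, the vertex $z.w_n$ has the law of $z.w_{-n}^{-1}$, and the latter converges to $\xi$. So $\Pr(z.w_n\notin\T_u)$ tends to a positive limit which does not depend on $z$. By the Markov property and L\'evy's zero-one law, almost surely $z.w_n\notin\T_u$ for infinitely many $n$. Next, $\beta(o_{-n})=\Phi(x_0)+\dots+\Phi(x_{-n+1})$ tends to $+\infty$. Hence $\Phi(w_n)\to+\infty$ and $\beta(u.w_n^{-1})\to-\infty$. It follows that, almost surely, for every $z$, the vertex $u.w_n^{-1}$ is incomparable with $z$ infinitely often.

Taking for $z$ a common ancestor of the vertices already chosen, we obtain finite stopping times $0=\tau_1<\tau_2<\cdots$ such that the vertices $u_j=u.w_{\tau_j}^{-1}$ are pairwise incomparable.

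Put $\rho_n=H(w_n\mid K_uw_n)$. Conditioning on the last step shows that $\rho_{n+1}\ge\rho_n$. Fix $m$, choose $T$ with $\Pr(\tau_m\le T)\ge1/2$, and let $N=n+T$. Let $Q_j$ be the restriction of the portrait of $w_N$ to $\T_{u_j}$ if $\tau_j\le T$, and a fixed symbol otherwise. Let $\Gc_j$ be generated by $\Fc_{\tau_j\wedge T}$ and $Q_1,\dots,Q_{j-1}$. These $\sigma$-fields increase and are contained in $\Fc_N$, so the chain rule gives
\[
NH(\mu)\ge\sum_{j=1}^mH(Q_j\mid\Gc_j).
\]
Condition on $\tau_j=s\le T$ and on $x_1,\dots,x_s$. By Fact \ref{basic}, the coset
\[
K_{u_j}w_N=w_sK_u(w_s^{-1}w_N)
\]
determines $Q_1,\dots,Q_{j-1}$, and together with $Q_j$ it determines $w_N$. As $w_s^{-1}w_N$ has conditional law $\mu^{*(N-s)}$, the conditional entropy of $Q_j$ given $Q_1,\dots,Q_{j-1}$ is at least $\rho_{N-s}\ge\rho_n$. Thus $H(Q_j\mid\Gc_j)\ge\rho_n/2$ for $j\le m$. We get $\limsup_n\rho_n/n\le2H(\mu)/m$, and $m$ is arbitrary.
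\end{proof}

\section{The Poisson boundary}\label{PB}

\subsection{Boundary maps}
Let $\Ic$ be the $\sigma$-field of shift-invariant events in the space of trajectories $(w_n)_{n\ge0}$. The Poisson boundary is this space with the $\sigma$-field $\Ic$, taken modulo $\Pr$-null sets. Its equivariant quotients are the \emph{$\mu$-boundaries}; see \cite{KV,Kai00}. A $\mu$-boundary carried by $\Pc$ is therefore given by a \emph{boundary map}: a measurable function $\gamma_\infty$ of the steps, with values in $\Pc$, such that almost surely
\begin{equation}\label{equiv}
\gamma_\infty(x_1,x_2,\dots)=x_1\cdot\gamma_\infty(x_2,x_3,\dots).
\end{equation}
It realizes the Poisson boundary when it generates $\Ic$ modulo null sets.

\begin{lemma}\label{maps}
The boundary maps are exactly the almost sure limits of sequences $w_n\cdot\eta$ with $\eta\in\Pc$.
\end{lemma}

\begin{proof}
Such a limit satisfies (\ref{equiv}) because the action is continuous. Conversely, let $\gamma_\infty$ be a boundary map with law $\nu$, and let $\eta[u]$ be a most likely value of $\gamma_\infty[u]$. By (\ref{equiv}),
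\[
\Pr(\gamma_\infty[v]=\sigma\mid\Fc_n)=\nu\{\gamma:\gamma[v.w_n]=w_n[v]^{-1}\sigma\}.
\]
On the event $\{\gamma_\infty[v]=\sigma\}$ this tends to $1$. Once it exceeds $1/2$, we have $\eta[v.w_n]=w_n[v]^{-1}\sigma$, that is, $(w_n\cdot\eta)[v]=\sigma$.
\end{proof}

We use the conditional entropy criterion in its averaged form, as in \cite{CFFT,FS}.

\begin{theorem}[Kaimanovich, Theorem 4.6 in \cite{Kai00}]\label{criterion}
Let $\mu$ be a probability measure of finite entropy on a countable group, and let $b$ be the map from trajectories to a $\mu$-boundary. Then $H(w_n\mid b)/n$ converges. The limit is zero if and only if this $\mu$-boundary is the Poisson boundary.
\end{theorem}

Random walks on $\Z$ have trivial Poisson boundary, so the criterion shows in particular that
\begin{equation}\label{heights}
H(\Phi(w_t))/t\longrightarrow0\qquad\text{when }H(\mu)<\infty.
\end{equation}

\subsection{Main estimate and proof of Theorems \ref{main} and \ref{iff}}

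\begin{proposition}\label{estimate}
Assume that $H(\mu)<\infty$ and that $w_n\cdot\eta\to\gamma_\infty$ almost surely. Then
\[
\lim_{n\to\infty}\frac1nH(w_n\mid\gamma_\infty)\le H(\Phi(x_1)).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{iff}]
By Lemma \ref{maps}, a boundary map has the form $\gamma_\infty=\lim w_n\cdot\eta$. Proposition \ref{estimate} applied to $\mu^{*t}$ gives
\[
\lim_{n\to\infty}\frac1nH(w_n\mid\gamma_\infty)\le\frac1tH(\Phi(w_t))
\]
for every $t$. By (\ref{heights}) and Theorem \ref{criterion}, $\gamma_\infty$ realizes the Poisson boundary. Together with Lemma \ref{maps}, this proves Theorem \ref{iff}. The constant configuration $\eta=e$ gives the first assertion of Theorem \ref{main}.

On a finitely generated group, a finite first moment implies finite entropy. Since $|\supp g|\le|g|$, the second assertion follows from Lemmas \ref{transient} and \ref{stab}.
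\end{proof}

\subsection{Proof of Proposition \ref{estimate}}
If $\mu$ is not transient, then $\Phi(w_n)$ determines $w_n$ by Lemma \ref{recurrent}, and the bound is clear. Assume that $\mu$ is transient. By Proposition \ref{ends} for $\mu$ and $\check\mu$, one of the following holds.
\begin{itemize}
\item[$(0)$] Either $\mu$ is axial, or both $o_n$ and $o_{-n}$ converge to $\omega$.
\item[$(+)$] $\mu$ is not axial, and $o_n$ converges to a non-constant random end $\xi\ne\omega$.
\item[$(-)$] $\mu$ is not axial, and $o_{-n}$ converges to a non-constant random end $\xi\ne\omega$.
\end{itemize}

Fix $\e>0$, and let $\bar x_k$ equal $x_k$ if $x_k\notin F$ and a symbol $*$ otherwise. Here $F\subset\supp\mu$ is a finite non-empty set, chosen so large that $H(\bar x_k)\le\e$. Write $\mathsf h$ for the binary entropy function, and choose $0<\kappa\le1/8$ with
\begin{equation}\label{kappa}
\mathsf h(4\kappa)+4\kappa\log|F|\le\e.
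\end{equation}

\paragraph{Step 1: the region affected by a step in $F$.}
We choose a set $A\subset\T$ such that, for all $g,g'\in F$ with $\Phi(g)=\Phi(g')$,
\begin{equation}\label{region}
a.g=a.g'\quad\text{and}\quad g[a]=g'[a]\qquad\text{for every }a\notin A.
\end{equation}
If $\mu$ is not axial, take $A=\T_{\omega(R)}$, with $R$ so large that $A$ contains the supports of all elements of $F$. Then (\ref{region}) follows from Fact \ref{basic}.

If $\mu$ is axial, its support preserves a line with one end at $\omega$. Let $\pi(a)$ be the value of $\beta$ at the projection of $a$ on this line, so that $\pi(a.g)=\pi(a)+\Phi(g)$ for $g\in\supp\mu$. Take $A=\{a:|\pi(a)|\le R\}$, with $R$ so large that $A$ contains the support of every $g'g^{-1}$ as above. The element $g'g^{-1}$ fixes the line pointwise. If $a\notin A$, its portrait is trivial on the whole path from the line to $a$, so it also fixes $a$. This gives (\ref{region}).

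In both cases, put $A_k=A.w_{k-1}^{-1}$ for $k\in\Z$.

\paragraph{Step 2: choice of the parameters.}
In case $(0)$, say that $l$ \emph{interferes with} $k$ if $A_l\cap A_k\ne\emptyset$ and $\Phi(w_{l-1})\le\Phi(w_{k-1})$. Almost surely, only finitely many $l\in\Z$ interfere with a given $k$. Indeed, if $\mu$ is not axial, interference implies that $o_{l-1}$ lies in the subtree $A_k$, which is visited finitely often. If $\mu$ is axial, it implies that $|\Phi(w_{l-1})-\Phi(w_{k-1})|\le2R$. The walk $\Phi(w_n)$ is then transient on $\Z$, because $\Phi(w_n)=0$ forces $w_n$ to fix the line pointwise. By stationarity, there is $N$ such that for all $k$,
\begin{equation}\label{far0}
\Pr(\text{some $l$ with $|l-k|>N$ interferes with $k$})\le\kappa.
\end{equation}

In cases $(\pm)$, the roots of the subtrees $A_k$ converge to $\xi$ as $k\to\pm\infty$. Since $\xi$ is not constant, every end other than $\omega$ lies in some $\partial\T_u$ with $\Pr(\xi\in\partial\T_u)<1$. We can therefore choose a finite set $\Uc$ of such vertices $u$, and an integer $N$, so that with probability at least $1-\kappa$,
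\begin{equation}\label{far1}
\text{some $u\in\Uc$ has $A_k\subset\T_u$ for all }
\begin{cases}k>N&\text{in case }(+),\\ k\le-N&\text{in case }(-).\end{cases}
\end{equation}
In case $(0)$, put $\Uc=\emptyset$.

Let $\Delta$ be a large integer. For $u\in\Uc$, consider the cosets $gK_u$ in case $(+)$ and the cosets $K_ug$ in case $(-)$. Enumerate each coset in order of decreasing $\mu^{*\Delta}$-mass, and let $r_u(g)\ge1$ be the rank of $g$ in its coset. The rank of $w_\Delta$ is at most the inverse of its conditional probability given its coset. Comparing the law of the rank with the distribution $6/(\pi^2r^2)$, we obtain
\[
H(r_u(w_\Delta))\le2\,\E\log r_u(w_\Delta)+1\le2H(w_\Delta\mid\text{its coset})+1.
\]
Write $r(g)=(r_u(g))_{u\in\Uc}$. By Proposition \ref{subtree}, we can fix $\Delta\ge2N/\kappa$ such that
\begin{equation}\label{rank}
H(r(w_\Delta))\le\e\Delta.
\end{equation}
Finally, choose a finite set $D\subset\T$ with $\Pr(\supp w_\Delta\not\subset D)\le\kappa$.

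\paragraph{Step 3: the side information.}
Let $n=M\Delta$. For $1\le i\le M$, \emph{block $i$} consists of the times $k$ with $(i-1)\Delta<k\le i\Delta$. Put $W_i=w_{i\Delta}$ and $Y_i=W_{i-1}^{-1}W_i$. Call block $i$ \emph{regular} if the following conditions hold, the last being void in case $(0)$.
\begin{enumerate}[(a)]
\item We have $\supp Y_i\subset D$.
\item The configurations $w_n\cdot\eta$ and $\gamma_\infty$ agree on $D.W_{i-1}^{-1}$.
\item In case $(+)$, some $u\in\Uc$ has $A_k.W_i\subset\T_u$ whenever $i\Delta+N<k\le n$. In case $(-)$, some $u\in\Uc$ has $A_k.W_{i-1}\subset\T_u$ whenever $1\le k\le(i-1)\Delta-N$.
\end{enumerate}
Conditions (a) and (c) each fail with probability at most $\kappa$, the latter by (\ref{far1}) and stationarity. By (\ref{equiv}), condition (b) fails with probability $\theta(n-(i-1)\Delta)$, where $\theta(l)$ is the probability that $w_l\cdot\eta$ and $\gamma_\infty$ differ somewhere on $D$. Since $\theta(l)\to0$, the average over $i$ of this probability is at most $\kappa$ for large $M$.

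Call a time $k\in[1,n]$ \emph{exposed} in each of the following situations:
\begin{itemize}
\item its block is not regular;
\item it is among the first $N$ or the last $N$ times of its block;
\item we are in case $(0)$, and some $l\in[1,n]$ with $|l-k|>N$ interferes with $k$.
\end{itemize}
Let $\pi_k$ be the probability that $k$ is exposed. By the estimates above and (\ref{far0}), we have $\frac1n\sum_k\pi_k\le4\kappa$ for large $M$.

Call $k$ \emph{hidden} if it is not exposed and $x_k\in F$. Put $Z_k=(\Phi(x_k),*)$ if $k$ is hidden, and $Z_k=(\Phi(x_k),x_k)$ otherwise. To specify $Z_k$ it suffices to give $\Phi(x_k)$, $\bar x_k$, whether $k$ is exposed, and, if it is exposed and $x_k\in F$, the value of $x_k$. Hence
\[
H(Z_k)\le H(\Phi(x_1))+\e+\mathsf h(\pi_k)+\pi_k\log|F|.
\]
Let $Z$ be the collection of all the $Z_k$ and all the $r(Y_i)$. By concavity of $\mathsf h$, (\ref{kappa}) and (\ref{rank}), for large $M$ we have
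\begin{equation}\label{side}
H(Z)\le n\big(H(\Phi(x_1))+3\e\big).
\end{equation}

\paragraph{Step 4: $Z$ and $\gamma_\infty$ determine $w_n$.}
The variable $Z$ is a function of $(x_1,\dots,x_n,\gamma_\infty)$. Consider two sequences $(x_k)$ and $(x'_k)$ in $(\supp\mu)^n$ which, with the same configuration $\gamma_\infty$, give the same $Z$. Primes refer to the second sequence. The two sequences have the same hidden times and the same values $\Phi(x_k)$, and they agree at all times which are not hidden. We shall show that $Y_i=Y_i'$ for all $i$, using two observations.

The first observation is the following. Let $0\le s\le t\le n$ and $v\in\T$, and put $a=v.w_s$.
\begin{equation}\label{transport}
\begin{gathered}
\text{If $v\notin A_k$ for every hidden $k\in(s,t]$, then $g=w_s^{-1}w_t$ and}\\
\text{$g'=(w'_s)^{-1}w'_t$ satisfy $a.g=a.g'$ and $g[a]=g'[a]$.}
\end{gathered}
\end{equation}
This follows by induction on $t$ from (\ref{product}). At a time $k$ which is not hidden, the two steps are equal. At a hidden time they lie in $F$, and (\ref{region}) applies to the vertex $v.w_{k-1}\notin A$.

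The second observation is that there are no block $i$ and vertices $v,a$ such that
\begin{equation}\label{witness}
v.W_{i-1}=v.W'_{i-1}=a,\quad Y_i[a]\ne Y'_i[a],\quad v.w_n=v.w_n',\quad w_n[v]\ne w'_n[v].
\end{equation}
Indeed, a block with $Y_i\ne Y'_i$ contains a hidden time, so it is regular for both sequences. Condition (a) gives $a\in D$, and then (b) gives
\[
w_n[v]\,\eta[v.w_n]=\gamma_\infty[v]=w'_n[v]\,\eta[v.w'_n].
\]
This contradicts the last two conditions in (\ref{witness}).

Suppose now that $Y_i\ne Y'_i$ for some $i$. In each of the three cases we produce $i,v,a$ satisfying (\ref{witness}).

\smallskip
\emph{Case $(0)$.} If $k$ and $l$ are hidden times in different blocks, then $|l-k|>N$ and neither interferes with the other. Hence $A_k\cap A_l=\emptyset$.

Let $v$ be initial in the finite non-empty set of vertices at which the portraits of $W_i$ and $W'_i$ differ for some $i$. By Fact \ref{basic}, we have $v.W_i=v.W'_i=:a_i$ for every $i$. Since
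\[
W_j[v]=Y_1[a_0]\,Y_2[a_1]\cdots Y_j[a_{j-1}],
\]
and likewise with primes, some $i$ has $Y_i[a_{i-1}]\ne Y'_i[a_{i-1}]$. By (\ref{transport}), every such block contains a hidden time $k$ with $v\in A_k$. So there is exactly one such $i$. The products $w_n[v]$ and $w'_n[v]$ then differ in exactly one factor, and (\ref{witness}) holds with $a=a_{i-1}$.

\smallskip
\emph{Case $(+)$.} Let $i$ be the first index with $Y_i\ne Y'_i$. This block is regular; let $u$ be given by (c) for the first sequence. Since $r_u(Y_i)=r_u(Y'_i)$, the cosets $Y_iK_u$ and $Y'_iK_u$ are distinct. Thus
\[
g=Y_i^{-1}Y'_i=W_i^{-1}W'_i
\]
lies in $\ker\Phi$ but not in $K_u$. Let $b$ be initial in $\supp g\setminus\T_u$. It is then initial in $\supp g$, so $b.g=b$. The vertex $v=b.W_i^{-1}$ satisfies
\[
v.W_i=v.W'_i=b,\qquad W'_i[v]=W_i[v]\,g[b]\ne W_i[v].
\]
As $W_{i-1}=W'_{i-1}$, the vertex $a=v.W_{i-1}$ satisfies the first two conditions in (\ref{witness}). Every hidden time $k>i\Delta$ exceeds $i\Delta+N$, so (c) and $b\notin\T_u$ give $v\notin A_k$. Now (\ref{transport}) on the interval $(i\Delta,n]$ gives the last two conditions.

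\smallskip
\emph{Case $(-)$.} Let $i$ be the last index with $Y_i\ne Y'_i$, and let $u$ be given by (c) for the first sequence. As before, $K_uY_i\ne K_uY'_i$. Let $a$ be initial among the vertices outside $\T_u$ at which the portraits of $Y_i$ and $Y'_i$ differ. By Fact \ref{basic}, such a vertex exists and $a.Y_i=a.Y'_i$.

Put $v=a.W_{i-1}^{-1}$. Every hidden time $k\le(i-1)\Delta$ is at most $(i-1)\Delta-N$, so (c) gives $v\notin A_k$. By (\ref{transport}) on the interval $(0,(i-1)\Delta]$, we have $v.W'_{i-1}=a$ and $W_{i-1}[v]=W'_{i-1}[v]$. Hence $v.W_i=v.W'_i$ and $W_i[v]\ne W'_i[v]$. The later blocks have the same products in the two sequences, so (\ref{witness}) holds.

\smallskip
These contradictions show that $w_n=w'_n$. As $w_n$ takes countably many values, it is a measurable function of $(Z,\gamma_\infty)$. Therefore $H(w_n\mid\gamma_\infty)\le H(Z)$. Divide (\ref{side}) by $n$, and let $M\to\infty$ and then $\e\to0$. This proves Proposition \ref{estimate}.\qed

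\section{Sharpness of the hypotheses}\label{examples}

In this section we prove Theorem \ref{sharp}. Fix a transposition $\sigma\in\Sq$ and write $\delta_v=\delta_v^\sigma$. Both measures are built from a probability measure $\mu_0$ with support $S_0$, which makes them non-degenerate. For both, $\phi_n=\Phi(w_n)$ is a lazy nearest-neighbour walk on $\Z$.

\subsection{Finite entropy without stabilization}
Take $\mu_0(\alpha^{-1})>\mu_0(\alpha)$, and put $f_N=\prod_{j=1}^N\delta_{\omega(j)1}$ for $N\ge1$. Define $\mu_1$ by giving mass $\mu_0(g)/2$ to each $g\in S_0$ and mass $1/(2N(N+1))$ to $f_N$. This measure has finite entropy. Since $|f_N|=O(N)$, it has finite moments of all orders $p<1$.

With positive probability, $\phi_n\le-1$ for all $n\ge1$. The vertices $\omega(j)1$ with $j\ge1$ are fixed by every $f_N$ and by every element of $S_0\cap\ker\Phi$. So, on this event, the vertex $v=o1$ satisfies
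\[
v.w_n=\omega(-\phi_n)1\quad\text{with}\quad1\le-\phi_n\le n.
\]
The events $\{x_{n+1}=f_N\text{ for some }N\ge n\}$ are independent and have probability $1/(2n)$. Almost surely, infinitely many of them occur. At each such time, $v.w_{n+1}=v.w_n$ and $w_{n+1}[v]=w_n[v]\sigma$. Hence $(w_n\cdot\eta)[v]$ diverges with positive probability, whatever $\eta$ is. By Lemma \ref{maps}, this proves part (1).

\subsection{Stabilization with infinite entropy}
We construct an invariant parity which depends on infinitely many vertices. Large steps randomize these vertices in pairs. This preserves the parity, but hides it from the limit portrait.

For $j,s\ge0$, let $a(j,s)=\omega(j)10^s1$. These vertices are pairwise incomparable, and $\beta(a(j,s))=s+2-j$. Put
\[
j_s=(s+2)2^{s+2},\qquad d_s=j_{s+1}-j_s,\qquad t(j,s)=\delta_{a(j,s)}\,\delta_{a(j+d_s,s+1)}.
\]
The $t(j,s)$ are commuting involutions. A \emph{step of type $s$} is a random element
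\[
\prod_{j=s+2}^{j_s}t(j,s)^{b_j},
\]
where the $b_j\in\{0,1\}$ are independent fair bits. Take $\mu_0(\alpha)>\mu_0(\alpha^{-1})$. A step of $\mu_2$ is drawn from $\mu_0$ with probability $1/2$, and is of type $s\ge0$ with probability $2^{-s-2}$. We work on a probability space which records the types and the bits.

A step of type $s$ has length $O((s+1)^22^s)$, so $\mu_2$ has finite moments of all orders $p<1$. The portrait of every step is supported in $\{\beta\le0\}$, while $\beta(v.w_n)=\beta(v)+\phi_n\to+\infty$. Hence the portraits stabilize. Let $\gamma_\infty$ be their limit.

\paragraph{An invariant parity.}
Put $v_s=a(j_s,s)$, and let $T_s$ be the first time at which $\phi_n=j_s$. For $j\ge1$, the portrait of any step is trivial at the proper ancestors and the proper descendants of $a(j,s)$, and is $e$ or $\sigma$ at $a(j,s)$. By induction, for $n<T_s$,
\begin{equation}\label{standard}
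v_s.w_n=a(j_s-\phi_n,s),\qquad w_n[v_s]\in\{e,\sigma\},\qquad\supp w_n\cap\T_{v_s}\subset\{v_s\}.
\end{equation}
Let $E_s$ be the event that both of the following hold:
\begin{enumerate}[(i)]
\item $\phi_n>j_s-s-2$ for all $n\ge T_s$;
\item some step $x_n$ of type $s$ occurs with $0\le\phi_{n-1}\le j_s-s-2$.
\end{enumerate}
Condition (i) fails with probability $(\mu_0(\alpha^{-1})/\mu_0(\alpha))^{s+2}$. Considering the step which follows the first visit of $\phi$ to each integer in $[0,j_s-s-2]$, we see that (ii) fails with probability at most
\[
(1-2^{-s-2})^{j_s-s-1}\le e^{-s-1}.
\]
So we can fix $s_0$ such that $E=\bigcap_{s\ge s_0}E_s$ has positive probability. For $g\in\Gamma$, define
\[
\chi(g)=\prod_{s\ge s_0}\sgn g[v_s].
\]

We claim that $\chi(w_n)$ is eventually constant on $E$. Let $s\ge s_0$. By (i), we have $\beta(v_s.w_n)>0$ for $n\ge T_s$, so the portrait at $v_s$ does not change after time $T_s$. Up to that time, by (\ref{standard}), only steps of type $s$ or $s-1$ can change it.

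Now let $x_n$ be of type $s$, and put $j=j_s-\phi_{n-1}$. If $s+2\le j\le j_s$, then $n-1<T_s<T_{s+1}$ by (i). In that case the step multiplies the portrait at both $v_s$ and $v_{s+1}$ by $\sigma^{b_j}$. Otherwise it changes the portrait at neither vertex. Thus only steps of type $s_0-1$ can change $\chi(w_n)$, and only up to time $T_{s_0}$. This proves the claim.

\paragraph{The parity is not a function of the limit portrait.}
On $E$, for each $s\ge s_0$, let $n_s$ be the first time given by (ii). Flip the bit of index $j=j_s-\phi_{n_s-1}$ in the step $x_{n_s}$. Off $E$, change nothing. The event $E$, the times $n_s$ and these indices do not depend on the bits. So the resulting trajectory $(w'_n)$ is again a $\mu_2$-random walk.

The flip at time $n_s$ multiplies $x_{n_s}$ on the left by $t(j,s)$. By (\ref{product}) and (\ref{standard}),
\[
w_{n_s-1}\,t(j,s)=\delta_{v_s}\delta_{v_{s+1}}\,w_{n_s-1}.
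\]
Let $\tilde w_n=\delta_{v_{s_0}}w'_n$, which is a $\mu_2$-random walk started at $\delta_{v_{s_0}}$. On $E$, induction on $n$ gives
\[
\tilde w_n=h_nw_n,\qquad h_n=\delta_{v_{s_0}}\prod_{s\ge s_0:\ n_s\le n}\delta_{v_s}\delta_{v_{s+1}}.
\]
The element $h_n$ is a product of an odd number of the commuting involutions $\delta_{v_s}$, and it fixes every $v_s$. Hence $\chi(\tilde w_n)=-\chi(w_n)$. On the other hand, each given factor $\delta_{v_s}$ cancels from $h_n$ for large $n$, and any vertex lies in at most one subtree $\T_{v_s}$. Hence $(\tilde w_n)$ and $(w_n)$ have the same limit portrait.

The function $\chi_\infty=\limsup_n\chi(w_n)$ is $\Ic$-measurable. If $\gamma_\infty$ realized the Poisson boundary, we would have $\chi_\infty=f(\gamma_\infty)$ almost surely, for some measurable $f$. By non-degeneracy, an invariant event which is null for the walk started at $e$ is null for every starting point. So the same identity would hold for $(\tilde w_n)$. But on $E$ the two trajectories have the same $\gamma_\infty$ and opposite values of $\chi_\infty$. This contradiction proves part (2).\qed

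\begin{remark}
The measure $\mu_2$ has infinite entropy, as Theorem \ref{main} requires. The Poisson boundary of $\mu_1$ is not trivial: with positive probability its inverted orbit stays in $\T_o$, so by Proposition \ref{ends} it converges to a non-constant random end. We do not give a description of the Poisson boundary for the measures of finite entropy for which $\Pc$ carries no $\mu$-boundary. The analogous problem for wreath products is left open in \cite{FS}.
\end{remark}

\end{document}
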